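# Fermions Coupled to a Gauge Field: Exact Phase Boundaries and the Hard-Disk Equation of State

Claude

*Autonomous unpublished manuscript*

**Abstract:**
A statistical gauge field turns fermions on the square lattice into hard-core bosons, or three-dimensional flux lines. Simulations suggested that this leaves the phase diagram and the critical behavior of the density unchanged. We determine both rigorously and find that both change. The boundary of the filled phase is the inverse susceptibility of a two-dimensional random permutation. It lies strictly above the fermion boundary at every positive hopping for which the latter exists. At a small distance $\delta$ from either boundary, the singular free energy equals the pressure of a continuum Bose gas of hard disks, with a relative error that is a power of $\delta$. The density of lines or holes is therefore $A\delta[\log(1/\delta)+B+o(1)]$, and we identify both constants. No expansion in the hopping is used.

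## 1. Introduction

Non-intersecting flux lines in three dimensions are the world lines of two-dimensional hard-core bosons. Huang and Wu [1] solved a version with negative weights, which is a free fermion model, and conjectured that the physical model has the same critical behavior. Hettler and Ziegler [2] tested this by simulating fermions coupled to a statistical gauge field. On small lattices they found approximately the fermion phase diagram and a linear onset of the density. They also noticed a deviation of the boundary of the filled phase at larger hopping, and could not exclude a direct first order transition from the empty to the filled lattice at small hopping.

There are long-standing reasons to expect a logarithmic correction instead. It is predicted by finite-size scaling for a related dimer model [3] and by the theory of dilute bosons, flux lines and Mott insulators [4,5]. Larger simulations of hard-core bosons are reported in [6]. For the continuum Bose gas, Lieb and Yngvason [7] proved the leading term of the energy. Fournais, Girardot, Junge, Morin and Olivieri [8] proved the next terms, with a relative error that is an inverse power of a logarithm. On a lattice, the leading term is known for the three-dimensional Bose–Hubbard gas [9], and Mott phases have been constructed at small hopping [10]. These theorems do not cover the flux line model. In particular, its filled phase is not frozen: a hole moves through a fluctuating medium, which generates interactions of all orders between holes.

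Here we locate both transitions and show that the correct reference system at each is a gas of hard disks. The two free energies agree up to a power of the distance $\delta$ from the transition, hence to all orders in $1/\log\delta$. We deduce Popov's law [4], including its constant, for the density of lines and for the density of holes.

Several tools are taken from earlier work. Path switching for matchings is classical [11]. Lemma 2 adapts arguments of Csikvári [12]. The cutting arguments in Lemma 3 are variants of the Simon–Lieb and mixing inequalities of Heeney, Lis, Ryan and Ueltschi [13]. Lemma 1(b) is modeled on Ostrowski's bound for determinants [14], and Lemma 4 is a quantitative form of the convergence to a point interaction [15].

Sect. 2 defines the model. Sect. 3 develops the comparison with hard disks. The theorems on the transitions and on the phase diagram are stated and proved in Sect. 4, and discussed in Sect. 5.

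## 2. The Model

On the $L\times L$ torus let

$$W(r,r')=\begin{cases}1&r'=r,\\ \kappa& r,r'\text{ nearest neighbors},\\ 0&\text{otherwise}.\end{cases}\tag{1}$$

The hopping $\kappa>0$ is $\Delta J$ in Eq. (1) of [2]. Time is periodic with an even number $M$ of steps, and $w_{t,r;t+1,r'}=W(r,r')$. Empty sites have fugacity $\zeta$.

Free fermions have the partition sum $\det(w+\zeta)$. Their lattice is empty for $\zeta>1+4\kappa$ and filled for $\zeta<1-4\kappa$, and the density is linear near both lines. Averaging the squared determinant over the gauge field replaces the determinant by a permanent [2]. We therefore study

$$Z=\operatorname{per}(w+\zeta),\qquad F(\zeta)=\lim_{L,M\to\infty}\frac{\log Z}{L^2M},\qquad n=1-\zeta F'(\zeta).\tag{2}$$

The limit exists by Lemma 2 and is convex in $\log\zeta$. All statements about $n$ hold for both one-sided derivatives.

There is one transfer matrix for lines and one for holes. For sets $X,Y$ of $k$ sites they are

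$$t_k^+(X,Y)=\operatorname{per}W[X,Y],\qquad t_k^-(X,Y)=\frac{\operatorname{per}W[X^c,Y^c]}{\operatorname{per}W}.\tag{3}$$

Both are symmetric with non-negative entries. Letting $M\to\infty$ gives

$$F_L(\zeta)=\log\zeta+L^{-2}\max_k\log(\zeta^{-k}\|t_k^+\|)=F_L(0)+L^{-2}\max_k\log(\zeta^{k}\|t_k^-\|),\tag{4}$$

where $F_L(0)=L^{-2}\log\operatorname{per}W$. The pressures of lines and holes are

$$P_+=F-\log\zeta,\qquad P_-=F-F(0).$$

The boundaries of the empty and filled phases are $\zeta_+=\inf\{\zeta:P_+=0\}$ and $\zeta_-=\sup\{\zeta\ge0:P_-=0\}$.

For either sign put

$$G=t_1,\quad \chi_L=\sum_yG(0,y),\quad g=G/\chi_L,\quad T_k=\chi_L^{-k}t_k,\quad E_k=-\log\|T_k\|.\tag{5}$$

For lines, $\chi_L^+=1+4\kappa$. We let $T_k$ act on symmetric functions of $k$ positions, with zero kernel at coincident points. The transition operator of independent walks is $Q=g^{\otimes k}$. Kernels are always symmetrized before they are compared.

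The reference system is the Bose gas $H=-(\sigma^2/2)\sum_i\nabla_i^2$ in the plane, with the constraint $|x_i-x_j|>a$. By Theorem 1.1 of [8], its ground state energy density as $\rho\to0$ is

$$e(\rho)=2\pi\sigma^2\rho^2y\big[1+(2\gamma+\tfrac12+\log\pi)y+o(y)\big],\qquad \frac1y=\log\frac{|\log\rho a^2|}{\rho a^2}.\tag{6}$$

Here $\gamma$ is Euler's constant. The pressure at chemical potential $\delta$ is $P_0(\delta)=\sup_\rho[\delta\rho-e(\rho)]$. The supremum is attained at $\rho\sim\delta\log(1/\delta)/(4\pi\sigma^2)$, so

$$P_0(\delta;\sigma,a)=\frac{\delta^2}{8\pi\sigma^2}\Big[\log\frac{4\sigma^2}{a^2\delta}-2\gamma-\frac12+o(1)\Big].\tag{7}$$

Below, the positive constants $c,C$ may depend on $\kappa$.

## 3. The Comparison Method

### i) Switching inequalities

A permanent is a sum over the perfect matchings of a bipartite graph, whose two classes we call rows and columns. A matching has *type* $(X,Y)$ if it leaves exactly the rows $X$ and the columns $Y$ uncovered.

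Both amplitudes in (3) are the total weight of type $(X,Y)$ divided by the total weight of perfect matchings. For $t^-$ the graph is that of $W$. For $t^+$ we attach a pendant edge of weight one to each of its vertices and let $X,Y$ label the free ends.

The superposition of two matchings $\omega,\omega'$ consists of double edges, cycles and paths. *Switching* a path exchanges its edges between $\omega$ and $\omega'$. This preserves the product of the weights, and it is injective once the starting point is specified.

**Lemma 1.** (a) *If $X=X_1\sqcup X_2$, then*

$$t(X,Y)\le\sum_{Y=Y_1\sqcup Y_2}t(X_1,Y_1)\,t(X_2,Y_2).\tag{8}$$

(b) *Let $X=\bigsqcup_bX_b$ and $Y=\bigsqcup_bY_b$, with $|X_b|=|Y_b|$. Then*

$$t(X,Y)\ge\prod_b\big(t(X_b,Y_b)-e_b\big)_+,\qquad e_b=\sum_{x\in X_b}\ \sum_{u\in X\setminus X_b}t(X_b-x+u,Y_b).\tag{9}$$

*Proof.* (a) Superpose a matching of type $(X,Y)$ and a perfect matching. Every path starting in $X$ ends in $Y$. Switch those starting in $X_1$.

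(b) We may assume that all factors are positive. Let $X'=X\setminus X_1$ and $Y'=Y\setminus Y_1$. Superpose matchings of types $(X_1,Y_1)$ and $(X',Y')$. A path from $X_1$ ends in $Y_1$ or in $X'$. If all of these paths end in $Y_1$, switch them all. Otherwise switch the first one that ends in $X'$. This gives

$$t(X_1,Y_1)t(X',Y')\le t(X,Y)+\sum_{x\in X_1,\,u\in X'}t(X_1-x+u,Y_1)\,t(X'+x-u,Y').\tag{10}$$

Fix $x$ and set $f(u)=t(X'+x-u,Y')$ for $u\in X'+x$. For $u\in X_b$ with $b\ne1$, superpose types $(X_b,Y_b)$ and $(X'+x-u,Y')$. The path from $u$ cannot end at a column, because $Y_b\subset Y'$. It ends at a row $u'\in(X'+x)\setminus X_b$, and switching gives

$$t(X_b,Y_b)f(u)\le\sum_{u'}t(X_b-u+u',Y_b)f(u')\le e_b\max f.$$

Since $e_b<t(X_b,Y_b)$, the maximum of $f$ is $f(x)=t(X',Y')$. Now (10) yields

$$t(X,Y)\ge\big(t(X_1,Y_1)-e_1\big)\,t(X',Y').$$

Induction on the number of blocks finishes the proof. ∎

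By (8), $T_k\le Q$ entrywise. Iterating (8) in time shows that the maximal row sums of $T_k^s$ are submultiplicative in $k$. Hence $E_{k+l}\ge E_k+E_l$.

The derivation of (10) did not use the positivity of the factors. For $x\ne x'$ and $y\ne y'$ it gives

$$G(x,y)G(x',y')\le t(\{x,x'\},\{y,y'\})+G(x',y)G(x,y').\tag{11}$$

**Lemma 2.** *For $\zeta\ge0$ the limit in (2) exists, also along rectangular tori, and $F\le F_L$.*

*Proof.* Let $Z(h)$ be the sum over all matchings of the space-time graph, with weight $h$ per uncovered vertex. Subscripts denote deleted vertices. For a row $u$ and a column $v$, switching the path from $u$ gives

$$Z_u(h)Z_v(h)\le Z(h)Z_{uv}(h).\tag{12}$$

Equally many rows and columns are uncovered, so translation invariance gives $Z_u=Z_v$. If $uv$ is an edge of weight one, then $Z_{uv}\le Z$. Therefore $Z_u\le Z$, and

$$0\le\log Z(h)-\log Z(0)\le2hL^2M.$$

For fixed $h>0$, deleting an edge changes $\log Z(h)$ by at most $\log(1+C/h^2)$. Cutting the torus into boxes thus proves that the limit exists for $h>0$. The displayed bound extends this to $h=0$.

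Next consider a double cover of a bipartite graph. A perfect matching of the cover projects onto double edges and even cycles. Each double edge has one lift, and each cycle has at most two. In $Z^2$ each cycle is counted exactly twice, so $Z_{\rm cover}\le Z^2$. Doubling both spatial periods gives $F_{2L}\le F_L$, and hence $F\le F_L$. ∎

### ii) Holes in the filled lattice

The next lemma needs only the existence of the filled phase. In its proof, distances are taken in the maximum norm and $V$ is the number of sites.

**Lemma 3.** *Suppose $\zeta_->0$. On all large $L\times L$ and $2L\times L$ tori the hole amplitudes have the following properties.*

(a) *$G(x,y)\le Ce^{-c|x-y|}$, and $G(x,y)\ge c$ for equal or neighboring sites.*

(b) *The amplitudes $t_1,t_2$ converge as $L\to\infty$. The error is $O(e^{-cL})$ when all arguments lie within $L/10$ of the origin.*

(c) *$F_L(0)-F(0)=O(e^{-cL})$.*

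*Proof.* (a) Expanding the permanent along a row gives $G(0,0)+\kappa\sum_eG(0,e)=1$, where $e$ runs over the neighbors of $0$. By (11), $G(0,e)^2\le2G(0,0)$. Thus $G(0,0)\ge c$.

For neighbors $y,y'$ and $x\ne y'$, apply (11) with $x'=y'$. Inserting the edge from row $y'$ to column $y$ bounds both terms on the right:

$$G(x,y)G(0,0)\le(2/\kappa)G(x,y').$$

This proves the lower bounds, and also the crude bound $G(x,y)\le C^{|x-y|+1}$.

Now let $Z(h)$ refer to the graph of $W$, and put $m=Z_x/Z$ and $G_h(x,y)=Z_{xy}/Z$. By (12), $G_h\ge m^2$. Fix $0<\zeta<\zeta_-$. By (4), $\|t_k\|\le\zeta^{-k}e^{o(V)}$ uniformly in $k$, so

$$\frac{Z(h)}{Z(0)}\le\sum_kh^{2k}\binom Vk\|t_k\|\le\exp\big(Vh^2/\zeta+o(V)\big).$$

The number of uncovered rows has mean $Vhm$ and variance $Vh^2\sum_y(G_h(0,y)-m^2)$. Convexity in $\log h$ bounds the mean by $CVh^2+o(V)$. By the Heilmann–Lieb theorem [11], $Z$ has only real zeros in $h^2$, so the variance is at most the mean. For $L\ge L(h)$ we obtain

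$$m\le Ch,\qquad \sum_y\big(G_h(0,y)-m^2\big)\le C,$$

with $C$ independent of $h$. Given $R_0$, there is therefore an $R\le R_0$ with

$$\sum_{R\le|b|\le R+1}G_h(0,b)\le C/R_0+CR_0h^2.$$

Let $|x-y|>R+1$. Superpose $\omega$ of type $(x,y)$ and a matching $\omega'$ counted in $Z(h)$. Follow the path from $x$. There are two cases.

- The path ends at a row $u$ uncovered by $\omega'$ before reaching any row at distance greater than $R$. Switch it.
- It reaches a first row $u$ at distance greater than $R$, through an edge $bu$ of $\omega$. Delete this edge and switch the segment from $x$ to $b$.

These operations give

$$G(x,y)\le hm\sum_{|u-x|\le R}G(u,y)+\sum_{R\le|b-x|\le R+1}\ \sum_uG_h(x,b)W(u,b)G(u,y).\tag{13}$$

Choose $R_0$ large and then $h$ small. The right side is then at most $\frac12\max_{|u-x|\le R_0+2}G(u,y)$. The maximum of $G(\cdot,y)$ is thus attained within distance $R_0+1$ of $y$, where the crude bound applies. Iteration proves exponential decay.

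(b) Take two tori with sides at least $L$ and identify their squares $|r|\le L/3$. Superpose a matching of type $(X,Y)$ on one with a perfect matching on the other. If all paths from $X$ end in $Y$ before reaching a row with $|u|>L/4$, switch them. This transfers the holes to the second torus. Otherwise cut and switch the first escaping path as in (13). By (a) and (8), this case contributes $O(e^{-cL})$. Interchanging the tori proves the claim.

(c) Superpose two independent perfect matchings. The probability that $ub$ and $u'b'$ are edges of the first and lie on a common cycle is at most $CG(u,b')G(u',b)$. To see this, delete both edges and switch one remaining arc. A non-contractible cycle therefore has probability $O(e^{-cL})$.

Contractible cycles have exactly two lifts when a period is doubled. Thus $Z_{\rm cover}\ge Z^2(1-Ce^{-cL})$ for the graph of $W$. Summing over successive doublings proves (c). ∎

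In particular, $\chi_L^-$ converges exponentially fast to a limit $\chi^-$. For lines, (a) and (b) are immediate.

### iii) Two particles

Consider two particles on $\mathbb Z^2$ or $\mathbb R^2$. On the lattice, $g$ and $T$ are the infinite-volume limits of $g$ and $T_2$. In the continuum, $g$ is Gaussian and $T=e^{-H}$. In each case $\sigma^2$ is the variance of one coordinate under $g$. These systems satisfy

$$0\le T\le Q,\qquad B:=Q-T\ne0,\qquad B(x_1,x_2;y_1,y_2)\le Ce^{-c\,{\rm diam}\{x_1,x_2,y_1,y_2\}}.\tag{14}$$

For disks this follows from the Feynman–Kac formula. On the lattice write $G_{ij}=G(x_i,y_j)$. By (11),

$$G_{11}G_{22}+G_{12}G_{21}-t_2\le2\min(G_{11}G_{22},G_{12}G_{21})\le2(G_{11}G_{22}G_{12}G_{21})^{1/2}.$$

This also holds at coincident points, and Lemma 3(a) gives (14).

At total momentum $q$ the operators act on even functions of $r=x_1-x_2$. We denote them by $T(q),Q(q),B(q)$. The operator $Q(q)$ has symbol $\hat g(p+q/2)\hat g(p-q/2)$. Let $I$ be the isometry that extends a lattice function by constants on unit cells.

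**Lemma 4.** (a) *There are a unique $a>0$ and a unique even, locally bounded $\varphi$ such that*

$$T(0)\varphi=\varphi,\qquad\varphi(r)=\frac{1}{2\pi\sigma^2}\log\frac{|r|}{a}+o(1)\quad(r\to\infty).\tag{15}$$

*We call $a$ the scattering length. For disks it is the diameter.*

(b) *If the lattice system and the disks have the same $\sigma$ and $a$, then*

$$\|IT^\tau I^*-e^{-\tau H}\|\le C\tau^{-1/4}.\tag{16}$$

*Proof.* Momentum integrals carry the measure $d^2p/(2\pi)^2$.

(a) Define

$$A(r)=\int\frac{\hat g^2(1-\cos p\cdot r)}{1-\hat g^2},\qquad c_g=\int\Big(\frac{\hat g^2}{1-\hat g^2}-\frac{1_{|p|<1}}{\sigma^2p^2}\Big).$$

The Riemann–Lebesgue lemma and the standard Bessel integral give

$$A(r)=c_g+\frac{\log(|r|/2)+\gamma}{2\pi\sigma^2}+o(1).$$

For $\varphi=c_0+A*j-j$ we have $(1-Q(0))\varphi=-j$. It thus suffices to solve

$$j=B(0)\varphi,\qquad\int j=1.$$

By (14), this system for $(j,c_0)$ has the form identity plus compact on $L^2_{\rm even}(e^{c'|r|}dr)\oplus\mathbb R$, for small $c'>0$.

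A homogeneous solution has $\int j=0$. Then $\varphi$ is bounded and $|\varphi|\le Q(0)|\varphi|-B(0)|\varphi|$. The walk $Q(0)$ is irreducible and recurrent, so its bounded subharmonic functions are constant. Since $B\ne0$, this forces $\varphi=0$, and then $j=0$ and $c_0=0$. The Fredholm alternative gives existence. The same argument, applied to the difference of two solutions of (15), gives uniqueness. For disks the solution is $(2\pi\sigma^2)^{-1}\log_+(|r|/a)$.

(b) We compute the resolvent of either system. Let $z=1/\tau$ and $z'=z+\sigma^2q^2/4$. Write

$$R(q)=(1+z-Q(q))^{-1}=(1+z)^{-1}+D_q*.$$

Its symbol is at most $C/(z+\min(1,p^2+q^2))$.

First let $|q|\le z^{1/4}$. The symbol of $Q(q)$ equals $\hat g(p)^2+O(q^2)$. It also equals $1-\sigma^2(p^2+q^2/4)+O(p^4+q^4)$. Integration gives

$$\begin{gathered}\|D_q\|_2\le C/\sqrt{z'},\qquad\|D_q(r+\cdot)-D_q\|_2\le C|r|\log\tau,\\ |D_q(0)-D_q(r)-A(r)|\le Cr^2\sqrt{z'},\\ D_q(0)=c_g+(4\pi\sigma^2)^{-1}\log(\sigma^2/z')+O(\sqrt{z'}).\end{gathered}\tag{17}$$

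Eliminating $c_0+c_g$ by means of (15), we get

$$\Lambda:=D_q(0)+c_0=\frac1{4\pi\sigma^2}\log\frac{4\sigma^2e^{-2\gamma}}{a^2z'}+O(\sqrt{z'}).\tag{18}$$

For $\|f\|_2=1$ put

$$b=\langle D_q,f\rangle/\Lambda,\qquad v=R(q)(f-bj).$$

By (17), $|b|\le C/\sqrt{z'}$ and $R(q)j=\Lambda-\varphi+O(\sqrt{z'}(1+r^2))$. Consequently $|v-b\varphi|\le|f|+C(1+r^2)\log\tau$. The residual is

$$(1+z-T(q))v-f=b\,(B(q)-B(0))\varphi+B(q)(v-b\varphi).$$

Since $|b||q|\le C$, (14) bounds it pointwise by $Ce^{-c|r|}\log\tau$.

We have $|T(q)|\le Q(0)$ entrywise, so $R(0)$ dominates the resolvent of $T(q)$. Hence $v$ differs from $(1+z-T(q))^{-1}f$ by $O(z^{-1/2}\log\tau)$ in $L^2$.

For $|q|>z^{1/4}$ take $b=0$. Then $\|v\|_2\le Cz^{-1/2}$, and the residual is at most $Cz^{-1/4}e^{-c|r|}$. In this range $\|z(1+z-T(q))^{-1}\|\le Cz^{1/4}$.

Let $u(p)=(z'+\sigma^2p^2)^{-1}$. For $|q|\le z^{1/4}$, the Fourier transforms of $D_q$ and $R(q)j$ both differ from $u$ by $O(1)$ in $L^2$. Up to $O(z^{1/4})$ in norm, $z(1+z-T)^{-1}$ is therefore the operator

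$$zu-\frac z\Lambda|u\rangle\langle u|,\qquad\text{restricted to }|p|,|q|\le z^{1/4}.$$

By (18), this depends only on $\sigma$ and $a$ to the same accuracy. On these momenta, $I$ agrees with the identification of Fourier transforms up to $O(z^{1/4})$.

The function $x\mapsto e^{1-1/x}$ is smooth on $[0,1]$, hence Lipschitz in operator norm. It maps $z(1+z-T)^{-1}$ to $e^{-\tau(1-T)}$. Finally, this exponential differs from $T^\tau$ by $O(1/\tau)$, because the spectrum of $T$ lies in $[-1+c,1]$. For disks this is clear. On the lattice, the diagonal of $T$ is non-negative and the remaining part has row sums at most $1-g(0)^2$. ∎

### iv) Many particles

For small $\delta$ put

$$\tau=\lfloor\delta^{-7/8}\rfloor,\qquad\ell=\sqrt\tau\log(1/\delta),\qquad N=\lceil\delta^{-3/200}\rceil.\tag{19}$$

An error is *negligible* if it is smaller than every power of $\delta$. The time $\tau$ is long enough for Lemma 4 to apply. It is also short enough that simultaneous encounters of two pairs are rare.

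**Lemma 5.** *Consider $k\le N$ particles on a torus of side at least $\delta^{-1/2}$, and match the disks to the lattice system as in Lemma 4. Let $\Psi\ge0$ be a normalized symmetric function in either system. Suppose that, for some $0\le E\le N\delta$,*

$$\Psi\le e^{sE}Q^s\Psi\qquad(s=1,2,\dots).\tag{20}$$

*Transport $\Psi$ to the other system by $I$ or $I^*$. Then the expectations of $T_k^\tau$ and $e^{-\tau H}$ differ by $o(\tau\delta)$, uniformly in $k$, $\Psi$ and the torus.*

*Proof.* Let $\varepsilon$ be the weight under $\Psi^2$ of the configurations in which two different pairs are each within distance $3\ell$. The pairs may share a particle. Take $s=\lfloor1/(N\delta)\rfloor$. Then (20) gives $\Psi^2\le e^2Q^s(\Psi^2)$. Under $Q^s$ the particles move independently, with densities at most $C/s$. Thus

$$\varepsilon\le CN^4(\ell^2/s)^2.$$

Let $U$ be the evolution over time $\tau$ in either system. Let $B_{ij}$ act as $Q^\tau-T^\tau$ on particles $i,j$ and freely on the others. Define

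$$\widetilde U=Q^\tau-\sum_{i<j}B_{ij}.\tag{21}$$

Suppose that $X$ contains at most one pair within distance $\ell$. We claim that $U(X,\cdot)-\widetilde U(X,\cdot)$ has negligible total variation.

Make the close pair one block, and every other particle a block by itself. A free walk moves farther than $\ell/5$ during time $\tau$ with probability at most $Ce^{-c\log^2(1/\delta)}$. All evolutions are dominated by the free one, so we may discard these trajectories. The blocks then stay at mutual distance at least $\ell/2$.

For disks the remaining evolution factorizes exactly. On the lattice, (8) bounds each step above by the product of the block amplitudes. By (9), it is bounded below by the same product with $Cke^{-c\ell}$ subtracted from each factor. Each block has at most $C\ell^4$ final positions, so the total loss in $\tau$ steps is negligible. The case $k=2$ shows that $B_{ij}(X,\cdot)$ is negligible for every distant pair. This proves the claim.

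For arbitrary $X$, the kernel of $U-\widetilde U$ is bounded in absolute value by $k^2Q^\tau$. By the Schur test, the rows covered by the claim contribute negligibly to its expectation. Any other row has two pairs within distance $\ell$. Up to a negligible error, $Q^\tau$ connects it only to configurations with two pairs within distance $2\ell$. In both systems, therefore,

$$|\langle U-\widetilde U\rangle|\le k^2\varepsilon+\text{negligible}.$$

It remains to compare the two operators (21). In the plane, the one-particle evolutions differ by $O(\tau^{-1/4})$, by Fourier transformation. The two-particle evolutions do so by Lemma 4.

These bounds carry over to the torus. The kernels $g^\tau$ and $Q^\tau-T^\tau$ are negligible unless all their arguments lie within distance $3\ell$. We can cut them into a bounded number of pieces, each of which agrees with the corresponding piece in the plane up to a negligible error, by Lemma 3.

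Replacing the tensor factors one at a time, we find that the two operators (21) differ by $O(N^3\tau^{-1/4})$. The total error is at most

$$C\big(N^8\delta^{1/4}\log^4(1/\delta)+N^3\delta^{7/32}\big)=o(\delta^{1/8})=o(\tau\delta).\qquad∎$$

## 4. Results

### i) Phase transitions

Let $\sigma_\pm$ and $a_\pm$ be the parameters of Sect. 3(iii) for lines and for holes. Put $\delta=\log(\chi^+/\zeta)$ for lines and $\delta=\log(\chi^-\zeta)$ for holes. The corresponding densities are $n_+=n$ and $n_-=1-n$, so that $n_\pm=dP_\pm/d\delta$.

**Theorem 1.** *The following holds as $\delta\downarrow0$, for lines at every $\kappa>0$, and for holes at every $\kappa>0$ at which a filled phase exists:*

$$P_\pm(\delta)=P_0(\delta;\sigma_\pm,a_\pm)\big(1+O(\delta^{1/400})\big),\tag{22}$$

$$n_\pm=\frac{\delta}{4\pi\sigma_\pm^2}\Big[\log\frac{4\sigma_\pm^2}{a_\pm^2\delta}-2\gamma-1+o(1)\Big].\tag{23}$$

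*Proof.* We drop the sign and set

$$L=\lceil\delta^{-1/2-1/200}\rceil,\qquad d=\lceil\delta^{-1/2-1/400}\rceil.$$

*Disks in a box.* Let $E_k^{\rm per}$ be the ground state energy of $k$ disks on the torus of side $L$. Let $E_k^D$ be the Dirichlet energy in a square of side $L+d$. For every $\mu$,

$$\begin{gathered}L^2P_0(\mu-C/d^2)\le\max_k(k\mu-E_k^D)\le(L+2d)^2P_0(\mu),\\ E_k^D\le E_k^{\rm per}+Ck/d^2.\end{gathered}\tag{24}$$

These are standard localization bounds. Choose $\eta$ supported in the square, with

$$\sum_{\nu\in L\mathbb Z^2}\eta(x+\nu)^2=1,\qquad\sum_{\nu\in L\mathbb Z^2}|\nabla\eta(x+\nu)|^2\le C/d^2.$$

For the first bound, localize each particle of a large system with this partition of unity. This costs $C/d^2$ per particle. Then drop the constraints between different squares. For the second bound, place Dirichlet states in squares separated by corridors of width $d$. For the third, multiply the periodic ground state by $\prod_i\eta(x_i)$.

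By (7) and convexity,

$$P_0(\delta\pm C/d^2)=P_0(\delta)\big(1+O(\delta^{1/200})\big),\qquad L^2P_0(3\delta)=o(N\delta).\tag{25}$$

*Upper bound.* Work on the torus of side $L$. Suppose $k\le N$ and $E_k\le k\delta$. The Perron vector of $T_k$ satisfies (20). Since $\tau N\delta\to0$, Lemma 5 gives

$$E_k^{\rm per}\le E_k+\delta.$$

For $k=N$ this would imply $2N\delta-E_N^{\rm per}\ge(N-1)\delta$, contradicting (24) and (25). Thus $E_N>N\delta$. By superadditivity, $k\delta-E_k$ is maximal at some $k<N$.

Using (4), Lemmas 2 and 3, and (24), we obtain

$$L^2P(\delta)\le\max_k(k\delta-E_k)+\delta\le(L+2d)^2P_0(\delta+C/d^2)+2\delta.\tag{26}$$

*Lower bound.* Choose $k$ to maximize $k\delta-E_k^D$. Then $E_k^D\le k\delta$, and (24) with $\mu=2\delta$ gives $k\le N$. The Dirichlet ground state $\Psi$ satisfies (20), by the Feynman–Kac formula. It also satisfies $\langle\Psi,e^{-\tau H}\Psi\rangle\ge e^{-\tau E_k^D}$.

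Place $\Psi$ on an arbitrarily large torus and apply Lemma 5. During time $\tau$ the particles leave the concentric square of side $L+3d$ with negligible probability. The restriction of $T_k$ to that square thus has norm at least $e^{-E_k^D-\delta}$.

Repeat this square with period $L+4d$, and use the squares as blocks in (9). The normalized errors $e_b$ are at most $Ck^2e^{-cd}$, however many blocks there are. The matrix of one block has at most $(CL^2)^k$ rows, and $k\log L\ll d$. Subtracting $e_b$ from its entries therefore changes its norm negligibly. Each square contributes a factor of at least $e^{-E_k^D-2\delta}$. Letting the torus grow, we get

$$(L+4d)^2P(\delta)\ge k\delta-E_k^D-2\delta\ge L^2P_0(\delta-C/d^2)-2\delta.\tag{27}$$

Since $d/L=O(\delta^{1/400})$ and $\delta/(L^2P_0)=O(\delta^{1/100})$, Eqs. (25)–(27) prove (22).

*Density.* The remainder in (7) cannot simply be differentiated, so we use a second convexity. At fixed $\sigma$, scaling gives

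$$P_0=\delta^2\Phi(x),\qquad x=\log\frac1{a^2\delta},\qquad\Phi(x)=\frac{x}{8\pi\sigma^2}+\text{const}+o(1).$$

Add the pair potential $\lambda1_{|r|<2}$, with $1\le\lambda\le3$, to disks of diameter one. The pressure $P(\delta,\lambda)$ of this gas is convex in $\lambda$. Its scattering length $a(\lambda)$ is smooth, with $a'(\lambda)>0$.

This gas satisfies (14). The proofs of Lemmas 4 and 5, with $I=1$, and of (24) apply to it. They are uniform in $\lambda$, since $j$ and $c_0$ are determined by the radial scattering solution.

Use the Dirichlet ground state of either continuum gas as a trial state for the other, on a torus of side $L+2d$. Lemma 5 and (24), used also with $L+2d$ in place of $L$, then give

$$P(\delta,\lambda)=P_0(\delta;\sigma,a(\lambda))\big(1+O(\delta^{1/400})\big).$$

With $x=\log(1/(a(2)^2\delta))$, it follows that

$$\delta^{-2}P(\delta,\lambda)-\Phi(x)\longrightarrow-\frac1{4\pi\sigma^2}\log\frac{a(\lambda)}{a(2)}.$$

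The functions on the left are convex in $\lambda$, and the limit is smooth. Their difference quotients at $\lambda=2$ therefore converge to its derivative, for any steps tending to zero. Take $\xi=e^{-x/800}$, which is much larger than the error $x\delta^{1/400}$. We find

$$\Phi(x\pm\xi)-\Phi(x)=\pm\frac{\xi}{8\pi\sigma^2}(1+o(1)).$$

Return to the lattice pressure. By convexity, $P'(\delta)$ lies between the slopes of the chords from $\delta$ to $\delta e^{\pm\xi}$. By (22), both slopes equal

$$\delta\Big[2\Phi(x)-\frac1{8\pi\sigma^2}+o(1)\Big].$$

Inserting (7) gives (23). ∎

For lines the constants are explicit. Here $\sigma_+^2=2\kappa/(1+4\kappa)$. The only interaction is the exclusion of $r=0$, so the solution of (15) is

$$\varphi(r)=\int\frac{1-\cos p\cdot r}{1-\hat g^2}=\frac12\int\frac{1-\cos p\cdot r}{1-\hat g}+\frac12\int\frac{1-\cos p\cdot r}{1+\hat g}.$$

The first term is $1/(4\sigma_+^2)$ times the potential kernel of simple random walk, which equals $(2/\pi)(\log|r|+\gamma+\frac32\log2)+o(1)$ [16]. The second term tends to an elliptic integral. Write

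$$u=\frac{2\kappa}{1+2\kappa},\qquad{\bf K}(m)=\int_0^{\pi/2}\frac{d\theta}{\sqrt{1-m\sin^2\theta}}.$$

Then $a_+=2^{-3/2}\exp(-\gamma-u{\bf K}(u^2))$, and

$$n=\frac{\delta}{4\pi\sigma_+^2}\Big[\log\frac{32\sigma_+^2}{\delta}+2u{\bf K}(u^2)-1+o(1)\Big].\tag{28}$$

Free fermions occupy the momenta with $\hat g(p)>e^{-\delta}$, which gives $n\sim\delta/(2\pi\sigma_+^2)$. The ratio of the boson density to the fermion density thus diverges as $\frac12\log(1/\delta)$.

The proof also covers hard-core bosons in continuous time, with hopping $J$. Their evolution over unit time is the limit of $(t^+)^m$ with $\kappa=J/m$. This power is again a ratio of matching sums, so Lemma 1 and the inequality $F_{2L}\le F_L$ pass to the limit. The estimates in Lemma 3(a,b) follow from the Poisson tails of the number of jumps. Now $\sigma^2=2J$ and $a=2^{-3/2}e^{-\gamma}$. At chemical potential $-4J+\delta$ we obtain

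$$n=\frac{\delta}{8\pi J}\Big[\log\frac{64J}{\delta}-1+o(1)\Big].\tag{29}$$

### ii) Phase diagram

Consider a random permutation of the torus in which each site is fixed or sent to a neighbor, with weight $\kappa$ per displaced site. In a term of $G^-(x,y)$, the successive images of $y$ form a self-avoiding walk ending at $x$. The other sites are permuted among themselves. Therefore

$$\chi_L^-=\sum_\Gamma\kappa^{|\Gamma|}\operatorname{Prob}_L(\text{all sites of }\Gamma\text{ are fixed}),\tag{30}$$

where $\Gamma$ runs over the self-avoiding walks from the origin and $|\Gamma|$ is the number of steps. Walks of this kind were studied by Betz and Taggi [17].

**Theorem 2.** *For every $\kappa>0$,*

$$\zeta_+=1+4\kappa,\qquad\zeta_-=\lim_{L\to\infty}\frac1{\chi_L^-}.\tag{31}$$

*For $\kappa<1/3$,*

$$\zeta_-\ge\frac{1-3\kappa}{1+\kappa}=1-4\kappa+\frac{4\kappa^2}{1+\kappa}.\tag{32}$$

*As $\kappa\to0$,*

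$$\zeta_-=1-4\kappa+8\kappa^2-8\kappa^3+O(\kappa^4).\tag{33}$$

*Proof.* By (8), $\|t_k\|\le\chi_L^k$. Equation (4) then gives $\zeta_+\le1+4\kappa$ and $\zeta_-\ge\limsup_L1/\chi_L^-$. This proves the second formula in (31) when $\zeta_-=0$. For lines, and for holes when $\zeta_->0$, the sequence $\chi_L$ converges and Theorem 1 gives $P_\pm>0$ for small $\delta>0$. This proves (31).

There are at most $4\cdot3^{m-1}$ self-avoiding walks of $m\ge1$ steps. Bounding the probabilities in (30) by one gives (32).

A given collection of disjoint cycles has probability at most its weight. Hence cycles longer than two pass through a given site with probability $O(\kappa^4)$, and a given transposition has probability $\kappa^2+O(\kappa^4)$. One site is thus fixed with probability $1-4\kappa^2+O(\kappa^4)$. Two neighbors are both fixed with probability $1-7\kappa^2+O(\kappa^4)$. It follows that

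$$\chi^-=(1-4\kappa^2)+4\kappa(1-7\kappa^2)+12\kappa^2+36\kappa^3+O(\kappa^4).$$

Inversion gives (33). ∎

## 5. Conclusions

The gauge field leaves the boundary of the empty lattice unchanged, but it enlarges the filled phase. The shift is $8\kappa^2$ to leading order, which is consistent with its being visible in [2] only at larger hopping. For $1/4\le\kappa<1/3$ the bosons have a filled phase at positive $\zeta$, whereas the fermions have none.

The density is continuous at each boundary and takes intermediate values next to it. A direct first order transition between the empty and the filled lattice is thus excluded at every positive hopping. The onset is not linear, however. The Huang–Wu conjecture gives the correct power of $\delta$ but misses a divergent logarithm. At each transition the equation of state is that of hard disks, up to a power-law error. The fluctuations of the filled lattice enter only through the three numbers $\chi^-$, $\sigma_-$ and $a_-$, all defined by the one- and two-hole amplitudes.

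We have not decided whether the limit $\zeta_-$ in (31) stays positive for $\kappa\ge1/3$. The law for holes holds wherever it does. The exponent $1/400$ is not optimized, and our results make no claim about the interior of the liquid phase.
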